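\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\LieBi}{\mathsf{Lie^1Bi}}
\newcommand{\Free}{\mathit{Free}}
\newcommand{\Proof}{\smallskip\noindent{\bf Proof.}\ }
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\qedbox}{\hfill$\Box$}

\begin{document}

\title{Dictionary order and the dioperad of Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{0. Introduction.}
In 2004 Merkulov \cite{Me} described formal Poisson structures vanishing at a
point as representations of a dg free dioperad spanned by directed trees. His
main theorem \cite[Theorem 3.2]{Me} says that this dg dioperad is the minimal
resolution of $\LieBi$, the dioperad of Lie 1-bialgebras. We prove that theorem
here by a direct computation. To every tree we attach a word, and we filter
the complex by the dictionary order of these words. Each graded piece is either
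an acyclic cube or a single trivalent tree.

\smallskip

The earlier proofs of this theorem, and of its twin for ordinary Lie bialgebras,
go through a general criterion for Koszulness. The proof in \cite{Me} follows
Gan \cite{G}. It combines the criterion of distributive laws \cite{Mar,G},
Koszulness of the Lie operad \cite{GK}, an inspection of trees with five legs,
and a calculation of the cobar differential. Markl and Voronov \cite{MV} use
Kontsevich's $\frac12$PROPs. They repeat Gan's argument in that setting and then
apply perturbation theory, which lets them treat graphs of all genera. Two more
approaches were found recently by Khoroshkin. The first \cite{Kh1} reduces the
problem, by a sequence of filtrations, to Koszulness of a twisted associative
algebra. The second \cite{Kh2} turns a dioperad into a two-coloured operad by
choosing a root, and then uses Gr\"obner bases and convergent rewriting systems
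for coloured shuffle operads, in the tradition of \cite{H,DK}.

\smallskip

The paper \cite{Kh2} is the closest to ours, and the colouring in 3.1 is
taken from it. Cutting a complex into cubes by a lexicographic order is also an
old idea. It underlies the PBW criteria of Priddy and Hoffbeck \cite{P,H} and
lexicographic shellability \cite{B}; complexes of undirected trees were shelled
in \cite{TZ}. What we add is a particular word, defined as a {\em minimum} over
planar drawings of a tree. With this definition the compatibility of the
filtration with the differential is seen by moving one bracket. As a result the
proof of the theorem quotes no earlier result. It needs no Koszul duality, no
information about the Lie operad, no confluence check and no induction on the
number of legs. It works over any field $k$, and it produces a basis of $\LieBi$.

\head{1. Trees and Lie 1-bialgebras.}
An {\em $(m,n)$-tree}, $m,n\geq 1$, $m+n\geq 3$, is a directed tree with $m$
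labelled output legs and $n$ labelled input legs, in which every vertex has
valency at least three and has both an incoming and an outgoing edge. Legs count
as edges, and the remaining edges are called {\em internal}. There are at most
$m+n-3$ internal edges, with equality exactly for trivalent trees.

\smallskip

Contracting an internal edge $e$ of an $(m,n)$-tree $T$ gives an $(m,n)$-tree
$T/e$. Different internal edges divide the set of legs in different ways. Hence
$T$ has no nontrivial automorphisms, and $e$ is determined by the pair $T$, $T/e$.

\head{1.1. Generators.}
Put $E(m,n)=sgn_m\otimes 1_n[m-2]$ for $m,n\geq 1$, $m+n\geq 3$, and
$E(1,1)=0$. We write $\mu(I;J)$ for the generator whose outputs and inputs are
labelled by the ordered sets $I$ and $J$. It is skew-symmetric in $I$, symmetric
in $J$, and has degree $2-|I|$. Apart from the unit in arity $(1,1)$, the free
dioperad on $E$ has components
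$$
\Free(E)(m,n)=\bigoplus_{(m,n)\text{-trees }T}E(T),
$$
where the line $E(T)$ is spanned by the product of one generator for each vertex
of $T$. In such a product a repeated label denotes an internal edge, and the
factors commute according to the Koszul sign rule. Composition is grafting of
trees. A tree with $s$ internal edges has degree $2(s+1)-(s+m)=s+2-m$.

\head{1.2. Relations.}
Write $\delta(ab;i)=\mu(ab;i)$ and $\beta(a;ij)=\mu(a;ij)$. The dioperad $\LieBi$
is generated by the cobracket $\delta$, of degree $0$, and the bracket $\beta$, of
degree $1$, modulo the co-Jacobi, Jacobi and Leibniz relations \cite[\S 3]{Me}:
\begin{align*}
R_{3,1}&=\delta(ec;i)\delta(ab;e)+\delta(eb;i)\delta(ca;e)+\delta(ea;i)\delta(bc;e),\\
R_{1,3}&=\beta(e;ij)\beta(a;el)+\beta(e;li)\beta(a;ej)+\beta(e;jl)\beta(a;ei),\\
R_{2,2}&=\beta(e;ij)\delta(ab;e)-\delta(ae;i)\beta(b;ej)+\delta(be;i)\beta(a;ej)\\
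&\hspace{33mm}-\delta(ae;j)\beta(b;ei)+\delta(be;j)\beta(a;ei).
\end{align*}

\head{1.3. Theorem \cite[Theorem 3.2]{Me}.} {\em
Let $d$ be the degree $1$ derivation of $\Free(E)$ with
\begin{equation}\label{d}
d\,\mu(I;J)=\sum_{\substack{I=I_1\sqcup I_2,\ J=J_1\sqcup J_2\\ |I_2|\geq 1,\ |J_1|\geq 1}}
(-1)^{\sigma(I_1\sqcup I_2)+|I_1||I_2|}\ \mu(I_1e;J_1)\,\mu(I_2;eJ_2),
\end{equation}
where $\sigma(I_1\sqcup I_2)$ is the parity of the shuffle, and terms with a factor
of arity $(1,1)$ are zero. Then $d^2=0$, and the morphism
$$
\pi:(\Free(E),d)\longrightarrow(\LieBi,0)
$$
which fixes $\delta$ and $\beta$ and kills the other generators is a
quasi-isomorphism. As $d$ is decomposable, $(\Free(E),d)$ is therefore the minimal
resolution $\LieBi_\infty$ of $\LieBi$.}

\smallskip

Formula (\ref{d}) is the picture in \cite{Me}, read with the lower vertex as the
first factor.

\head{1.4. Plan of the rest.}
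Section 2 deals with the signs. Section 3 computes the cohomology and completes
the proof. Sections 4 and 5 record some consequences.

\head{2. The signs.}
Attach an odd symbol $\theta_e$ to each internal edge and each output of a tree
$T$. Let $\Lambda(T)$ be the line spanned by the product of all these symbols, and
let $\theta_I$ denote the product over an ordered set $I$. Every such edge leaves
exactly one vertex. So the rule
$$
\mu(I;J)\longmapsto \varepsilon_{|I|}\,\theta_I,\qquad
\varepsilon_m=(-1)^{(m-1)(m-2)/2},
$$
which respects parities and symmetries, extends multiplicatively to an
isomorphism $E(T)\simeq\Lambda(T)$.

\head{2.1. Lemma.} {\em For $\omega\in\Lambda(T)$ one has
\begin{equation}\label{dT}
d(T,\omega)=\sum_{T'/e=T}(T',\theta_e\,\omega),
\end{equation}
where the sum is over the $(m,n)$-trees $T'$ from which $T$ arises by contracting
one edge $e$. In particular, $d^2=0$.}

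\Proof
We have
$\varepsilon_{|I_1|+1}\,\varepsilon_{|I_2|}=(-1)^{|I_1|(|I_2|-1)}\varepsilon_{|I|}$.
Thus a summand of (\ref{d}) is sent to
$$
(-1)^{\sigma(I_1\sqcup I_2)+|I_1|}\,\varepsilon_{|I|}\,\theta_{I_1}\theta_e\theta_{I_2}
=\theta_e\cdot\varepsilon_{|I|}\theta_I .
$$
This is (\ref{dT}) for a tree with one vertex. In a product of generators, the
sign in the Leibniz rule is cancelled by moving $\theta_e$ to the front, so
(\ref{dT}) holds for all trees. In $d^2(T,\omega)$ a tree with two new edges
$e,f$ occurs twice, with $\theta_e\theta_f\omega$ and with
$\theta_f\theta_e\omega$, and these cancel.
\qedbox

\head{3. Words and the cohomology.}
Fix $m$ and $n$. The only things we need from Section 2 are that $d^2=0$ and that
$dT=\sum_{T'/e=T}\pm T'$, once a basis monomial is chosen in each $\Lambda(T)$.

\head{3.1. Drawings.}
Call the last output the {\em root}, and call the other $N=m+n-1$ legs
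{\em leaves}. Number the leaves $1,\ldots,N$. Colour an edge {\em black} if it is
directed towards the root and {\em white} otherwise. Thus the root and the inputs
are black, and the other outputs are white.

At a vertex, the edge leading to the root is the {\em trunk}, and the other edges
are the {\em branches}. A black trunk and a white branch are outgoing, while a
white trunk and a black branch are incoming. So a vertex has both an incoming and
an outgoing edge if and only if {\em some branch has the colour of the trunk}.

\smallskip

A {\em drawing} of a tree is an ordering $x_0,x_1,\ldots,x_r$ of the branches at
each vertex such that the {\em first} branch $x_0$ has the colour of the trunk.
The {\em head} of an edge is the leaf reached from it by repeatedly passing to
the first branch. Every edge has the colour of its head. Conversely, take any
planar rooted tree with leaves $1,\ldots,N$ in some order, with at least two
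branches at each vertex, and with its first leaf black. Giving each edge the
colour of its head makes it a drawing of an $(m,n)$-tree.

\head{3.2. The word of a drawing.}
Define a word $w_x$ for each edge $x$ of a drawing. If $x$ is a leaf, $w_x$ is its
number. If $x$ is the trunk of a vertex with branches $x_0,\ldots,x_r$, then
$$
w_x=w_{x_0}[w_{x_1}]\cdots[w_{x_r}].
$$
The first letter of $w_x$ is the head of $x$. The {\em word of the drawing} is the
word of its root. All these words have length $3N-2$. We compare them in the
dictionary order, with the alphabet ordered by
$$
{]}\ <\ {[}\ <\ 1\ <\ 2\ <\ \cdots\ <\ N .
$$

Let us see what the word forgets. Let $x$ be the root or a non-first branch, and
let $a$ be its head. List the non-first branches $y_1,\ldots,y_s$ at the vertices
of the path from $a$ to $x$, vertex by vertex and in their given order. Then
\begin{equation}\label{path}
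w_x=a\,[w_{y_1}]\cdots[w_{y_s}].
\end{equation}
Call an occurrence of the two symbols $\,{]}{[}\,$ a {\em gap}. Every gap in the
word of the drawing lies between $y_i$ and $y_{i+1}$ for a unique $x$ and $i$. Put
a {\em bar} in this gap if $y_i$ and $y_{i+1}$ belong to different vertices. The
bars cut the list $y_1,\ldots,y_s$ into consecutive groups, one for each vertex
of the path, and by 3.1 any way of cutting these lists gives a drawing of some
tree. Hence:

\begin{itemize}
\item[$(*)$] If $w$ is the word of a drawing, then the drawings with word $w$, of
all $(m,n)$-trees, correspond bijectively to the sets of barred gaps in $w$. The
bars are the internal edges which are first branches, and erasing a bar contracts
that edge. The tree is trivalent exactly when all gaps are barred.
\end{itemize}

\noindent
The gap between $y_i$ and $y_{i+1}$ is an {\em ascent} if the head of $y_i$ is
smaller than the head of $y_{i+1}$, and a {\em descent} otherwise.

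\head{3.3. Definition.}
The {\em word $w(T)$ of a tree} $T$ is the least of the words of its drawings. A
drawing is {\em standard} if at each vertex the heads $a_0,\ldots,a_r$ of the
branches satisfy
\begin{itemize}
\item[(a)] $a_0<a_i$ whenever $i\geq 1$ and $a_i$ has the colour of $a_0$;
\item[(b)] $a_1<\cdots<a_r$.
\end{itemize}
In the notation of (\ref{path}), condition (a) compares $a$ with the heads of the
$y_i$, so it depends only on the word. Condition (b) says that every descent is
barred.

\head{3.4. Lemma.} {\em
{\rm (i)} A tree $T$ has exactly one standard drawing, and this is its only
drawing with word $w(T)$.

{\rm (ii)} For an internal edge $e$ of $T$ one has $w(T/e)\leq w(T)$. Equality
holds if and only if, in the standard drawing of $T$, the edge $e$ is a bar at an
ascent.}

\Proof
(i) Working from the leaves to the root, conditions (a) and (b) prescribe the
order at each vertex, so there is exactly one standard drawing. If a drawing
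violates (a) or (b), interchange the two offending branches. The result is again
a drawing of $T$. The first symbol of the word to change is the head of the earlier
branch, and it decreases. So a non-standard drawing does not have the least word.

(ii) Contract $e$ in the standard drawing of $T$, replacing the branch $e$ by the
ordered list of branches of the vertex whose trunk is $e$. This gives a drawing of
$T/e$. If $e$ is not a first branch, the word changes by a substitution
$$
[u_0[u_1]\cdots[u_r]]\ \longmapsto\ [u_0][u_1]\cdots[u_r],
$$
which makes it smaller. If $e$ is a first branch, a bar is erased and the word is
unchanged. By (i), that word equals $w(T/e)$ exactly when the new drawing is
standard, that is, when the erased bar was at an ascent.
\qedbox

\head{3.5. Proposition.} {\em
The cohomology of $\Free(E)(m,n)$ is concentrated in the degree of trivalent
trees. It has a basis formed by the classes of those trees $T$ for which $w(T)$
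has no ascents.}

\Proof
By Lemma 3.4(ii), the trees with $w(T)\geq w$ span a subcomplex. These
subcomplexes form a finite filtration. Consider a non-zero graded piece $C_w$,
spanned by the trees with $w(T)=w$, and let $A$ be the set of ascents of $w$.

By Lemma 3.4(i), these trees correspond to the standard drawings with word $w$. By
$(*)$ and 3.3, such a drawing is obtained by barring all the descents and an
arbitrary subset $S\subset A$. Denote its tree by $T_S$. By Lemma 3.4(ii), the
differential of $C_w$ is
$$
d\,T_S=\sum_{g\in A\setminus S}\pm\, T_{S\cup\{g\}}.
$$
If $A$ contains an element $g$, then $C_w$ is the cone of the isomorphism
$T_S\mapsto\pm T_{S\cup\{g\}}$ from the span of the trees with $g\notin S$ to the
span of the others. So $C_w$ is acyclic. If $A$ is empty, then $C_w$ is spanned by
one tree, which is trivalent because all its gaps are barred.

Thus every $C_w$ has cohomology only in the top degree. The long exact sequences
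of the filtration now give both claims.
\qedbox

\head{3.6. Proof of Theorem 1.3.}
By Lemma 2.1 and Proposition 3.5, $d^2=0$ and the projection of $\Free(E)(m,n)$
onto its top cohomology is a quasi-isomorphism. The top cohomology is the span of
the trivalent trees modulo the differentials of the trees with one four-valent
vertex and all other vertices trivalent. As $d\delta=d\beta=0$, it is the
$(m,n)$-component of the free dioperad on $\delta$ and $\beta$ modulo the ideal
generated by the differentials of the three four-valent generators. By (\ref{d}),
these are
$$
d\mu(abc;i)=-R_{3,1},\qquad d\mu(a;ijl)=R_{1,3},\qquad d\mu(ab;ij)=R_{2,2}.
$$
So the quotient is $\LieBi$ and the projection is $\pi$.
\qedbox

\head{3.7. Example.}
Let $(m,n)=(2,2)$, with black leaves $1,2$ and white leaf $3$. There are six trees,
and their standard drawings are
$$
1[2][3],\qquad 1[2]\,|\,[3],\qquad 1[3]\,|\,[2],\qquad
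1[2[3]],\qquad 1[3[2]],\qquad 2[3[1]].
$$
The first two have the same word and cancel. They are the four-valent corolla and
the first term of $R_{2,2}$. The other four form a basis of $\LieBi(2,2)$.

\head{4. A basis of $\LieBi$.}
The surviving words are easy to list and to count. The resulting dimension formula
was found for ordinary Lie bialgebras by Khoroshkin \cite{Kh2}, who derived it from
Koszulness by means of generating series.

\head{4.1. Corollary.} {\em
Colour $n$ elements of $\{1,\ldots,m+n-1\}$ black and the others white. The space
$\LieBi(m,n)$ has a basis indexed by the rooted trees on this set of vertices in
which the root is black and every vertex of the same colour as its parent is
greater than its parent. Consequently,
$$
\dim\LieBi(m,n)=\frac{\big((m+n-2)!\big)^2}{(m-1)!\,(n-1)!}.
$$}

\Proof
Read a word $a[u_1]\cdots[u_s]$ recursively as a rooted tree with root $a$ and
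ordered subtrees $u_1,\ldots,u_s$. Condition (a) becomes the stated condition on
parents, and the absence of ascents fixes the order of the subtrees. So the first
claim follows from 3.5 and 3.6.

For $m=1$ these are the $(n-1)!$ increasing trees. Let $q=m-1\geq 1$, and define
an $N\times N$ matrix $M$ over $\mathbb{Q}(t)$ as follows. For $a\neq b$, the entry
$M_{ab}$ is $-1$ if $b$ is allowed as a parent of $a$, and $0$ if not. The entry
$M_{aa}$ is the number of allowed parents of $a$, plus $t$ if $a$ is black. By the
directed matrix-tree theorem \cite{T}, the number of allowed trees with root $a$ is
the determinant of $M|_{t=0}$ with row and column $a$ deleted. So we need the
coefficient of $t$ in $\det M$.

The indicator vectors of the two colours span an $M$-invariant plane, on which $M$
has determinant $(q+t)n-qn=nt$. On the quotient, $M$ acts as its part which is
block diagonal with respect to the colours. That part is triangular, with diagonal
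entries $q+t+i$ for $0\leq i<n$ and $n+j$ for $0\leq j<q$. It multiplies the two
indicator vectors by $q+t$ and $n$. Hence
$$
\det M=nt\prod_{i=1}^{n-1}(q+t+i)\prod_{j=1}^{q-1}(n+j),
$$
and the coefficient of $t$ is $\frac{(N-1)!}{q!}\cdot\frac{(N-1)!}{(n-1)!}$.
\qedbox

\head{5. Comments on Koszulness and on ordinary Lie bialgebras.}
Koszulness of $\LieBi$, from which Theorem 1.3 is deduced in \cite{Me}, now follows
from that theorem. Let $k$ have characteristic zero. For dg dioperads $Q$ with
finite dimensional components and $Q(1,1)=k$, the cobar dual $\mathbf{D}$ preserves
quasi-isomorphisms, and there is a quasi-isomorphism $\mathbf{DD}Q\to Q$
\cite[\S 3]{G}. The differential (\ref{d}) is quadratic, so
$(\Free(E),d)=\mathbf{D}Q$ for a dioperad $Q$ with one dimensional components in
which no composition vanishes. Theorem 1.3 then gives
$H(\mathbf{D}\LieBi)\simeq Q$. Since $Q$ is generated by $Q(1,2)$ and $Q(2,1)$, this
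cohomology is spanned by trivalent trees, which is the definition of Koszulness.

\smallskip

Sections 3.1--3.5 apply unchanged to the dg dioperad of
\cite[Proposition 5.1]{Me}, which describes strongly homotopy Lie bialgebras. Its
components are spanned by the same trees, and its differential also has the form
$dT=\sum_{T'/e=T}\pm T'$. This recovers Gan's theorem \cite{G}. Like Theorem 1.3
itself, all of the above concerns trees; for graphs of higher genus see
\cite{MV,Kh1}.

\end{document}
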